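\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gl{\mathfrak{l}}
\def\gm{\mathfrak{m}}
\def\gs{\mathfrak{s}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}\,}
\def\Aut{{\rm Aut}}
\def\Int{{\rm Int}}
\def\rank{{\rm rank}\,}
\def\im{{\rm im}\,}
\def\Re{{\rm Re}\,}
\def\diag{{\rm diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\title{Homogeneity for Quotients of\\ Pseudo--Riemannian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Wolf's Homogeneity Conjecture for coverings $M \to \Gamma\backslash M$ where $M$ is a symmetric space of arbitrary signature. When $\Gamma$ is finite we show, for every $M$, that $\Gamma\backslash M$ is homogeneous if and only if the elements of $\Gamma$ have constant displacement. The argument uses no classification, and it gives homogeneity whenever $\Gamma$ is completely reducible on the transvection algebra. For arbitrary $\Gamma$ we prove that constant displacement implies homogeneity on every Lorentz symmetric space, and that this fails in every signature $(p,q)$ with $p,q \geqq 2$. We also decide the question for each irreducible semisimple symmetric space. It fails exactly for $SO^0(4m,q)/SO^0(4m-1,q)$ with $q \geqq 4m$ and for $SO(4m;\C)/SO(4m-1;\C)$ with $m \geqq 2$.
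\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec1}

In 1962 Wolf \cite{W1962a} proved that a quotient $\Gamma\backslash M$ of a simply connected riemannian symmetric space is homogeneous just when each $\gamma \in \Gamma$ moves all points the same distance. His {\em Homogeneity Conjecture} asked for the same criterion on any homogeneous space. He took up indefinite metrics in \cite[Section 9]{W2018}, where the lack of a distance confined the discussion to isometry groups, Killing vector fields and certain elliptic deck transformations. A pseudo--riemannian version of the conjecture is the last of the five open problems of his survey \cite{W2023}. This paper treats that problem for symmetric spaces. Our setting is
\begin{equation}\label{setup}
\begin{aligned}
&M \text{ is a connected simply connected pseudo--riemannian symmetric space,}\\
&s_x \text{ is the symmetry at } x, \text{ and } I(M) \text{ is the isometry group,}\\
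&G \text{ is the transvection group, generated by the } s_xs_y\,, \text{ with Lie algebra } \gg,\\
&\Ad: I(M) \to \Aut(\gg) \text{ is given by conjugation, and } \sigma_x = \Ad(s_x).
\end{aligned}
\end{equation}
Write $\gg = \gh_x + \gm_x$ for the $\pm 1$ eigenspaces of $\sigma_x$\,. We view $\gg$ as an algebra of Killing vector fields, so $\gh_x$ consists of those that vanish at $x$. A vector field $\xi$ is {\em null} if $\langle \xi,\xi\rangle = 0$ everywhere. We call $M$ {\em semisimple} if $\gg$ is semisimple, and {\em irreducible} if in addition $\gg$ has no proper nonzero $\sigma_x$--stable ideal. The irreducible spaces are those of Berger's list \cite{B1957}. General symmetric spaces have not been classified; see \cite{KO2009}.
\medskip

We measure displacement by the energy of a geodesic. Thus $\gamma \in I(M)$ has {\em constant displacement} if there is a real number $c$ such that
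\begin{equation}\label{cd}
\text{for every } x \in M \text{ there is } v \in T_xM \text{ with }
\exp_x(v) = \gamma x \text{ and } \langle v,v\rangle = c.
\end{equation}
A Clifford translation of a complete riemannian manifold satisfies (\ref{cd}). A {\em covering group} is a subgroup $\Gamma \subset I(M)$ that acts freely and properly discontinuously.

\begin{lemma}\label{easy}
Let $\Gamma$ be a covering group. Then $\Gamma\backslash M$ is homogeneous if and only if the identity component of the centralizer of $\Gamma$ in $I(M)$ is transitive on $M$. In that case $\gamma \in \Gamma$ has constant displacement as soon as one point $x$ is joined to $\gamma x$ by a geodesic.
\end{lemma}

\begin{proof}
This is the argument of \cite{W1960}. The isometries of $\Gamma\backslash M$ lift to the normalizer of $\Gamma$, whose identity component centralizes the discrete group $\Gamma$. A transitive centralizer carries the given geodesic to every point.
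\end{proof}

The proviso is needed because $M$ need not be geodesically connected. We will see that it is automatic when $\gamma$ has finite order. As in the riemannian case, the substance lies in the other direction. We say that {\em the Homogeneity Conjecture holds for $M$} if $\Gamma\backslash M$ is homogeneous for every covering group $\Gamma$ whose elements have constant displacement. Our main result, Theorem \ref{main}, has three parts.
\begin{itemize}
\item On every symmetric space, constant displacement implies homogeneity if $\Gamma$ is finite, or more generally if $\Ad(\Gamma)$ is completely reducible.
\item The conjecture holds for all symmetric spaces of signature $(p,q)$ if and only if $\min(p,q) \leqq 1$.
\item It holds for all irreducible symmetric spaces except two families of quadrics, and it fails for every member of those families.
\end{itemize}

In Section \ref{sec2} we describe the spaces that play a special role, and we construct the counterexamples.
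\medskip

In Section \ref{sec3} we convert (\ref{cd}) into two polynomial identities, which then hold on the Zariski closure of $\Ad(\Gamma)$.
\medskip

Section \ref{sec4} contains the central idea. On a compact group one of those identities forces the matrix coefficient $(aX,X)$ of an infinitesimal transvection $X$ to have nonnegative real part. Averaging the transvections therefore produces enough $\Gamma$--invariant Killing vector fields. The result is Theorem \ref{reductive}.
\medskip

In Sections \ref{sec5} and \ref{sec6} we deal with unipotent elements when $M$ is semisimple. Section \ref{sec7} handles the Lorentz spaces with solvable transvection group.
\medskip

In Section \ref{sec8} we assemble the main theorem and discuss earlier work.

\section{Some Special Classes of Symmetric Spaces}\label{sec2}

\subsection{Quadrics}
Let $V$ be $\R^{p,q}$, with $p \geqq 1$ positive squares and $N = p+q$, or $\C^N$ with a nondegenerate symmetric bilinear form. Assume $N \geqq 5$. A {\em quadric} is the universal cover, denoted $Q(p,q)$ or $Q(N;\C)$, of a component of $\{x \in V \mid \langle x,x\rangle = 1\}$, with any invariant metric. The cover is trivial unless $p = 2$. We have $\gg = \mathfrak{so}(V) = \Lambda^2V$ and $\gm_x = x\wedge V$. Isometries of $Q(p,q)$, and holomorphic isometries of $Q(N;\C)$, cover elements of $O(V)$. The quadrics account for the pairs $(\mathfrak{so}(N;\C),\mathfrak{so}(N-1;\C))$ and all their real forms.

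\begin{lemma}\label{square-zero}
Let $0 \ne n \in \mathfrak{so}(V)$ with $n^2 = 0$. Then $n$ has even rank $r$ and isotropic image, and is a null Killing vector field. It is free of zeroes just when $r = p$ in the real case $($so $p \leqq q)$, and just when $2r = N$ in the complex case. Then its centralizer in $G$ is transitive.
\end{lemma}

\begin{proof}
The image $U$ of $n$ is contained in $\ker n = U^\perp$. The field $x \mapsto nx$ has a zero just when $U^\perp/U$ contains a vector of square $1$. That space has signature $(p-r,q-r)$, or complex dimension $N-2r$. This gives the criterion.

Now let $nx \ne 0$. The orthocomplement of $\gg^n + \gh_x$ in $\gg$ is $[n,\gg]\cap\gm_x$\,. Let $y$ belong to it. As $[n,\gg] \subset U \wedge V$ and $x \notin U$, we have $y = x\wedge u$ with $u \in U$. Also $ny + yn = 0$, because $y \in [n,\gg]$ and $n^2 = 0$. Up to sign, $ny+yn$ is the symmetric product of $nx$ and $u$. So $u = 0$, and $\gg^n + \gh_x = \gg$.
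\end{proof}

\subsection{Exceptional Quadrics}
We say that a quadric is {\em exceptional} if it is
\begin{equation}\label{exceptional}
Q(4m,q) \text{ with } q \geqq 4m \geqq 4, \quad\text{ or }\quad Q(4m;\C) \text{ with } m \geqq 2.
\end{equation}

\begin{proposition}\label{fail-quadric}
The Homogeneity Conjecture fails for every exceptional quadric.
\end{proposition}

\begin{proof}
In the real case let $V = \bH^m \oplus \R^{q-4m} \oplus \bH^m$, where $x = (u,w,\phi)$ has square $2(u,\phi) - |w|^2$ and $(\cdot,\cdot)$ is the real euclidean inner product. For an imaginary quaternion $t$ define $n_tx = (t\phi,0,0)$. The $n_t$ are skew and $n_tn_{t'} = 0$. So
$$
\Gamma = \{1+n_t \mid t \in \Z i + \Z j + \Z k\} \cong \Z^3
$$
is a group of isometries. On the quadric $\phi$ is $\Gamma$--invariant and never zero, and $|t\phi| = |t||\phi|$. Thus $\Gamma$ is a covering group. The segment from $x$ to $x+n_tx$ is a null geodesic, so (\ref{cd}) holds with $c=0$.

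An isometry $g$ that centralizes $\Gamma$ acts on $V/\ker n_i = \bH^m$ and preserves the three symplectic forms $(t\phi,\phi')$, $t = i,j,k$. Comparing the first two, it commutes with $k$. By the third it then preserves $|\phi|$. As $|\phi|$ is not constant on the quadric, the quotient is not homogeneous.

In the complex case let $V = \C^{2m}\oplus\C^{2m}$, where $(u,\phi)$ has square $2u\cdot\phi$. For $t \in \Z[i]$ let $n_t(u,\phi) = (\omega_t\phi,0)$, where $\omega_t = \diag\{tJ,\bar tJ,\dots,\bar tJ\}$ and $J = \left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As before, the $1+n_t$ form a covering group whose elements satisfy (\ref{cd}). The identity component of its centralizer is complex linear, so it preserves the Killing vector field $n_1 - in_i$\,. That matrix has square $0$ and rank $2$, so by Lemma \ref{square-zero} the field vanishes at some points and not at others.
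\end{proof}

\subsection{Spaces Attached to Minimal Nilpotent Orbits}
Let $\gs$ be a complex simple Lie algebra. An element of $\gs$ is {\em minimal} if it is conjugate to a long root vector. We need two facts. The second is in Okuda \cite{Ok2015}. The first combines Okuda's list of smallest nilpotent orbits meeting a real form with the Kostant--Sekiguchi correspondence \cite{S1987} and the closure order on nilpotent orbits \cite{C1985}.

\begin{itemize}
\item[(N1)] Let $\gs = \gh+\gm$ under an automorphism of order $2$. Then $\gm$ fails to contain a minimal element just when $(\gs,\gh)$ is $(\mathfrak{so}(N),\mathfrak{so}(N-1))$ with $N \geqq 5$, or is one of
\begin{equation}\label{four}
(\mathfrak{sl}(2n),\mathfrak{sp}(n)),\quad
(\mathfrak{sp}(n),\mathfrak{sp}(k)\oplus\mathfrak{sp}(n-k)),\quad
(\mathfrak{e}_6,\mathfrak{f}_4),\quad (\mathfrak{f}_4,\mathfrak{so}(9))
\end{equation}
with $n \geqq 3$. In the four cases (\ref{four}), $\gm$ meets the orbit of type $[2^2,1^{2n-4}]$, $[2^2,1^{2n-4}]$, $2A_1$\,, $\widetilde{A}_1$ respectively. That orbit lies in the closure of every nilpotent orbit that is neither zero nor minimal.
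\item[(N2)] The real forms without minimal elements are the compact forms, $\mathfrak{so}(N-1,1)$ with $N \geqq 5$, $\mathfrak{su}^*(2n)$, $\mathfrak{sp}(p,q)$, $\mathfrak{e}_{6(-26)}$ and $\mathfrak{f}_{4(-20)}$\,. In a real form of hermitian type the minimal elements make up two connected components, which are adjoint orbits and are negatives of each other. In the remaining real forms they make up one orbit.
\end{itemize}

Among the real forms of (\ref{four}) we single out the universal covers of
\begin{equation}\label{three}
SU(2p,2q)/Sp(p,q), \qquad Sp(2n;\R)/Sp(n;\C), \qquad E_{6(-14)}/F_{4(-20)}\,,
\end{equation}
where $p,q \geqq 1$, $p+q \geqq 3$ and $n \geqq 2$.

\begin{lemma}\label{three-trans}
If $M$ is one of the spaces {\rm (\ref{three})} and $\xi \in \gg$ is minimal, then the centralizer of $\xi$ in $G$ is transitive on $M$.
\end{lemma}

\begin{proof}
The orbit $\Ad(G)\xi$ has dimension $d = 4(p+q)-2$, $4n$, $22$ respectively. By (N2) and the orbit dimensions in \cite{C1985}, $d$ is also the least real dimension of a nonzero nilpotent orbit in $\gh_x$\,. Any nonzero orbit in the noncompact simple algebra $\gh_x$ is unbounded, so its multiples accumulate at a nonzero nilpotent element. Hence it too has dimension $\geqq d$. By (N1) the $\gh_x$--component of $\xi$ is nonzero. So $\dim[\gh_x,\xi] \geqq d = \dim[\gg,\xi]$, that is, $\gg = \gg^\xi + \gh_x$ for every $x$.
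\end{proof}

\subsection{The Tangent Bundle of the Hyperbolic Plane}

\begin{proposition}\label{fail-sign}
If $p,q \geqq 2$ then the Homogeneity Conjecture fails for some symmetric space of signature $(p,q)$.
\end{proposition}

\begin{proof}
Realize the hyperbolic plane $H^2$ in Minkowski $3$--space. Give $TH^2 = \{(x,y) \mid x \in H^2,\, y \perp x\}$ the metric $2\langle dx,dy\rangle$. It is symmetric, of signature $(2,2)$, with transvection algebra $\mathfrak{so}(1,2)\ltimes\mathfrak{so}(1,2)$. An element $\xi$ of the abelian ideal acts by $(x,y) \mapsto (x,y+\xi x)$. Let $M = TH^2\times\R^{p-2,q-2}$ and let $\gamma$ be this isometry, for a hyperbolic $\xi$. As $\xi x$ never vanishes, $\gamma$ generates a covering group. Its elements move points along straight lines in the fibers, so they satisfy (\ref{cd}) with $c=0$.

The Ricci tensor of $M$ is $-\frac12$ times the Killing form on $\gm_x$\,, so it is a nonzero multiple of the pullback of the metric of $H^2$. Thus every $g \in I(M)$ covers an isometry $\bar g$ of $H^2$. The fibers of $M \to H^2$ are affine spaces. If $g$ commutes with $\gamma$ it therefore preserves the vector field $(0,\xi x)$, hence its dual form $\langle \xi x,dx\rangle$. Then $\bar g$ preserves the nonconstant function $|\xi x|$. So the centralizer of $\gamma$ is not transitive.
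\end{proof}

\section{The Midpoint Identity}\label{sec3}

We say that $\gamma \in I(M)$ is a {\em midpoint isometry} if
\begin{equation}\label{mid}
s_x(\gamma x) = \gamma^{-1}x \quad\text{ for every } x \in M.
\end{equation}
All our homogeneity results will be proved under this hypothesis. The next lemma adapts Ozols' characterization \cite{O1969} of riemannian Clifford translations.

\begin{lemma}\label{cd-mid}
An isometry of constant displacement is a midpoint isometry.
\end{lemma}

\begin{proof}
The vectors $v$ that occur in (\ref{cd}) form a real analytic subset of $TM$, hence a countable union of submanifolds. That set projects onto $M$. By Sard's Theorem the projection is a submersion at some point of one of the submanifolds. So $v$ can be chosen as a smooth function of $x$ on a nonempty open set $W$.

Let $x \in W$ and $\alpha(t) = \exp_x(tv_x)$. As $x$ moves in a direction $w$ the energy of $\alpha|_{[0,1]}$ does not change. The first variation formula gives $\langle \dot\alpha(1),\gamma_*w\rangle = \langle\dot\alpha(0),w\rangle$. So $\dot\alpha(1) = \gamma_*\dot\alpha(0)$, and $\gamma\alpha(t) = \alpha(t+1)$ for all $t$. Now $s_x(\gamma x) = \alpha(-1) = \gamma^{-1}x$. This proves (\ref{mid}) on $W$, and by analyticity on $M$.
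\end{proof}

From here through Section \ref{sec7}, $\Gamma$ is a group of midpoint isometries. It need not be discrete. Inside $\Aut(\gg_\C)$ we take Zariski closures:
\begin{equation}\label{closures}
A \text{ of } \Ad(\Gamma), \qquad L \text{ of } \Ad(I(M)), \qquad \Sigma \text{ of } \{\sigma_x \mid x \in M\}.
\end{equation}
The set $\Sigma$ consists of involutions and is stable under conjugation by $L$. For $\sigma \in \Sigma$ write $\gg_\C = \gh_\sigma + \gm_\sigma$ for the $\pm 1$ eigenspaces.

\begin{proposition}\label{identities}
Let $a \in A$ and $\sigma \in \Sigma$. Then
\begin{itemize}
\item[{\rm (1)}] $a$ commutes with $\sigma a\sigma$, and
\item[{\rm (2)}] $a$ fixes $\sigma(1-a)X$ for every $X \in \gm_\sigma$\,.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (2) says $(1-a)\sigma(1-a)(1-\sigma) = 0$. So both statements are polynomial identities, and we may assume $a = \Ad(\gamma)$ and $\sigma = \sigma_x$\,. By (\ref{mid}), $\gamma s_x\gamma$ fixes $x$, so it commutes with $s_x$\,. In other words $\gamma$ commutes with $\gamma' = s_x\gamma s_x$\,. That gives (1).

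Let $X \in \gm_x$\,. The symmetry at $\exp(tX/2)x$ is $\exp(tX)s_x = s_x\exp(-tX)$. Using it in place of $s_x$\,, we see that $\gamma$ commutes with $\exp(tX)\gamma'\exp(-tX)$, and thus with $\exp(tX)\gamma'\exp(-tX)\gamma'^{-1}$. Differentiate at $t=0$. Then $a$ fixes $X - \sigma a\sigma X = -\sigma(1-a)X$.
\end{proof}

\section{Isometries of Constant Displacement: Reductive Groups}\label{sec4}

In this section $M$ is an arbitrary symmetric space. For $\sigma \in \Sigma$ let $P_\sigma = \frac12(1-\sigma)$, the projection onto $\gm_\sigma$\,.

\begin{proposition}\label{positivity}
Let $B$ be a reductive algebraic subgroup of $A$, and $\Pi$ the $B$--equivariant projection of $\gg_\C$ onto the fixed space $\gg_\C^B$\,. Then there exists $\sigma \in \Sigma$ such that $P_\sigma\Pi: \gm_\sigma \to \gm_\sigma$ is invertible. In particular $\gg_\C = \gg_\C^B + \gh_\sigma$\,.
\end{proposition}

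\begin{proof}
Let $B_c$ be a maximal compact subgroup of $B$. It is Zariski dense in $B$, so $\Pi = \int_{B_c}a\,da$. Enlarge $B_c$ to a maximal compact subgroup $K$ of $L$. As $L$ has finitely many components, each of its finite subgroups is conjugate into $K$. So there exists $\sigma \in \Sigma\cap K$. Fix a $K$--invariant positive definite hermitian form on $\gg_\C$\,. Then $P = P_\sigma$ is an orthogonal projection.

Let $a \in B_c$\,, $0 \ne X \in \gm_\sigma$ and $Y = (1-a)X$. By Proposition \ref{identities}(2), $\sigma Y$ is fixed by the unitary operator $a$, so it is orthogonal to $Y$. That says $\|Y\|^2 = 2\|PY\|^2$. On the other hand $\|Y\|^2 = 2\Re(Y,X)$ because $\|aX\| = \|X\|$. Thus
$$
\|PY\|^2 = \Re(Y,X) = \Re(PY,X) \leqq \|PY\|\,\|X\|.
$$
So $\|PY\| \leqq \|X\|$, and
\begin{equation}\label{acute}
\Re(aX,X) = \|X\|^2 - \|PY\|^2 \geqq 0 \quad\text{ for every } a \in B_c\,.
\end{equation}
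The left side is positive near $a = 1$. Integrating, $\Re(P\Pi X,X) = \Re(\Pi X,X) > 0$. So $P\Pi$ is injective on $\gm_\sigma$\,.
\end{proof}

\begin{theorem}\label{reductive}
Let $M$ be any symmetric space and $\Gamma$ a group of midpoint isometries. If $\Ad(\Gamma)$ is completely reducible on $\gg$, then the centralizer of $\Gamma$ in $G$ is transitive on $M$.
\end{theorem}

\begin{proof}
The hypothesis says that $A$ is reductive. Apply Proposition \ref{positivity} with $B = A$. The polynomial $f(\sigma) = \det(P_\sigma\Pi P_\sigma + 1 - P_\sigma)$ is not identically zero on $\Sigma$. By (\ref{closures}), the analytic function $F(x) = f(\sigma_x)$ is not identically zero on $M$.

Let $Z$ be the analytic subgroup of $G$ for the fixed algebra $\gg^\Gamma$. It centralizes $\Gamma$, so $\Ad(Z)$ commutes with $\Pi$ and $F$ is $Z$--invariant. Where $F(x) \ne 0$ we have $\gg = \gg^\Gamma + \gh_x$\,, so the orbit $Zx$ is open. Thus $F$ is a nonzero constant on some open set, hence on $M$. Now every $Z$--orbit is open, and there is only one.
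\end{proof}

\begin{lemma}\label{finite-order}
If $\gamma \in I(M)$ has finite order then some point is joined to its $\gamma$--image by a geodesic.
\end{lemma}

\begin{proof}
The isotropy group of $I(M)$ at $x$ is the group of linear isometries of $T_xM$ that preserve the curvature tensor. So it has finitely many components, and the same follows for $I(M)$. Let $H$ be a maximal compact subgroup of that isotropy group. It contains the central element $s_x$ and meets every component of $I(M)$. Enlarge $H$ to a maximal compact subgroup $K$ of $I(M)$. Then $K = K^0H$. Decompose $\gk = \gk^+ + \gk^-$ under $s_x$\,. Then $\gk^+$ vanishes at $x$, $\gk^- \subset \gm_x$\,, and $K^0 = \exp(\gk^-)\exp(\gk^+)$. So every point of $Kx$ is joined to $x$ by a geodesic. Finally, $\gamma$ is conjugate to an element of $K$.
\end{proof}

\section{Isometries of Constant Displacement: Semisimple Spaces}\label{sec5}

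Now let $M$ be semisimple. Then $\Sigma$ is the $\Int(\gg_\C)$--conjugacy class of $\sigma_x$\,. The metric on $\gm_x$ is the restriction of an invariant bilinear form on $\gg$, and $M$ is the metric product of irreducible spaces. Recall that $A$ contains the semisimple and unipotent parts of its elements.

\begin{lemma}\label{null}
Let $\xi \in \gg_\C$ be nilpotent with $\exp(\ad\xi) \in A$. Then $[\xi,\sigma\xi] = 0$ for all $\sigma \in \Sigma$, and the closure of $\Int(\gg_\C)\xi$ meets $\gm_\sigma$ only in $0$. If $\xi \in \gg$ then $\xi$ is a null Killing vector field.
\end{lemma}

\begin{proof}
Take logarithms in Proposition \ref{identities}(1) to see $[\xi,\sigma\xi]=0$. If $\xi \in \gg$ then its $\gm_x$--component $\frac12(\xi - \sigma_x\xi)$ is therefore nilpotent, hence null for any invariant form.

The set of $\eta$ such that $[\eta,\sigma\eta] = 0$ for all $\sigma \in \Sigma$ is closed and $\Int(\gg_\C)$--invariant. Suppose that it contains a nilpotent $e \ne 0$ in some $\gm_\sigma$\,. By \cite{KR1971} there is an $\mathfrak{sl}_2$--triple $(h,e,f)$ with $\sigma h = h$ and $\sigma f = -f$. Then $\eta = \exp(\ad f)e = e-h-f$ has $[\eta,\sigma\eta] = 4(e+f) \ne 0$, a contradiction.
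\end{proof}

\begin{lemma}\label{factors}
$A$ preserves each minimal $\sigma$--stable ideal of $\gg_\C$\,. In particular every $\gamma \in \Gamma$ is a product of midpoint isometries of the irreducible factors of $M$.
\end{lemma}

\begin{proof}
These ideals do not depend on $\sigma \in \Sigma$, so $A$ permutes them. Suppose $a\gg_1 = \gg_2 \ne \gg_1$\,, and take $0 \ne X \in \gg_1\cap\gm_\sigma$\,. By Proposition \ref{identities}(2), $aX + a\sigma aX = X + \sigma aX$. As $a\gg_2 \ne \gg_2$\,, the $\gg_2$--components give $aX = \sigma aX$. This remains true when $\sigma$ is conjugated by $\Int(\gg_2)$. So $aX$ generates an ideal on which $\sigma$ is trivial. There is no such ideal in a semisimple transvection algebra.
\end{proof}

For the rest of the section $M$ is irreducible. It is of {\em group type} if $\sigma_x$ interchanges simple ideals of $\gg_\C$\,. Those spaces are the simple group manifolds and the quotients of complex simple groups by their real forms.

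\begin{proposition}\label{group-type}
If $M$ is of group type then the centralizer of $\Gamma$ in $G$ is transitive.
\end{proposition}

\begin{proof}
Work on one minimal $\sigma$--stable ideal $\gl\oplus\gl$ of $\gg_\C$\,. There $\Sigma$ consists of the maps $(X,Y) \mapsto (gY,g^{-1}X)$ with $g \in \Int(\gl)$, and $\gh_\sigma$ is the graph of $g^{-1}$.

Suppose that some $a \in A$ interchanges the summands. We may take $a$ semisimple. Its fixed space lies in the graph of an automorphism of $\gl$. Every automorphism of $\gl$ fixes a nonzero vector, because its semisimple part does \cite{BM1955}. So two such graphs have nonzero intersection and cannot span $\gl\oplus\gl$. This contradicts Proposition \ref{positivity} for the algebraic group generated by $a$.

Thus $a = (\alpha,\beta)$. By Proposition \ref{identities}(1), $\alpha$ commutes with every $g\beta g^{-1}$. If $\beta \ne 1$ then the $g\beta g^{-1}\beta^{-1}$ generate a nontrivial normal subgroup of the simple group $\Int(\gl)$, so $\alpha = 1$. A group is not the union of two proper subgroups, so $A$ is trivial on one of the two summands. That summand is a complement to every $\gh_\sigma$\,. Hence $\gg = \gg^\Gamma + \gh_x$ for all $x$.
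\end{proof}

If $M$ is not of group type then $\gg$ is simple. Let $\gs = \gg_\C$ if that algebra is simple. Otherwise $\gg$ is complex and we let $\gs = \gg$, identified with one of the two conjugate ideals of $\gg_\C$\,; by Lemma \ref{factors}, $\Gamma$ is then holomorphic. We restrict $A$ and $\Sigma$ to $\gs$ without changing notation. This does not affect whether $A$ is reductive.

\begin{lemma}\label{has-unipotent}
Suppose that $M$ is neither of group type nor a quadric, and that $A$ is not reductive. Then $(\gs,\gh_\sigma)$ is one of the pairs {\rm (\ref{four})}, and the nontrivial unipotent elements of $A$ are exponentials of minimal elements. In the first case of {\rm (\ref{four})}, $A$ acts through a group of matrices $a \in GL(2n;\C)$ with $\rank(a-1) \leqq 1$. In the other three cases $A$ is unipotent. In all cases $\Ad(\Gamma)$ contains $\exp(\ad\xi)$ for some minimal $\xi \in \gg$.
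\end{lemma}

\begin{proof}
$A$ has nontrivial unipotent elements, so the first assertion follows from Lemma \ref{null} and (N1).

If $1 \ne a \in A$ is semisimple, Proposition \ref{positivity} expresses $\gs = \gs^a + \gh_\sigma$ as the sum of two proper reductive subalgebras. Onishchik \cite{On1969} classified such decompositions. There are none for $\mathfrak{sp}(n)$, $\mathfrak{e}_6$ or $\mathfrak{f}_4$\,. So in those cases $A$ is unipotent and we are done. For $\mathfrak{sl}(2n)$, $n \geqq 3$, the partner of $\mathfrak{sp}(n)$ must be the standard $\mathfrak{sl}(2n-1)$ or $\mathfrak{gl}(2n-1)$. Its rank exceeds $n$, so $a$ is inner, given by a matrix that is scalar on a hyperplane. The unipotent elements of $A$ have that form too, for minimal elements have rank $1$.

No element of $A$ has both Jordan components nontrivial. For let $a_s\exp(\ad\xi) \in A$ be a Jordan decomposition with $\xi$ minimal. By Proposition \ref{identities}(1), $a_s$ fixes $\sigma\xi$ for every $\sigma \in \Sigma$. Here $-\sigma\xi$ is the adjoint of $\xi$ for an arbitrary symplectic form. Its image is the symplectic orthogonal of the hyperplane $\ker\xi$, and that can be any line in $\ker\xi$. So the matrix of $a_s$ is scalar on $\ker\xi$. As it commutes with $\xi$ it acts by the same scalar on $\C^{2n}/\ker\xi \cong \im\xi$. Being semisimple, it is scalar.

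Thus every element of $A$ is given by a unique matrix with $\rank(a-1) \leqq 1$. A product of two of these is the identity in codimension $2$ and is scalar on a hyperplane. That scalar must be $1$, so these matrices form a group. Its commutators have determinant $1$, so they are unipotent. If $\Ad(\Gamma)$ had no nontrivial unipotent element it would be a commutative group of semisimple elements, and $A$ would be reductive.
\end{proof}

\begin{proposition}\label{non-quadric}
Retain the hypotheses of {\rm Lemma \ref{has-unipotent}}, and let $\xi$ be as there. Then one of the following holds.
\begin{itemize}
\item[{\rm (1)}] $M$ is one of the spaces {\rm (\ref{three})}, $\Ad(\Gamma) \subset \exp(\R\,\ad\xi)$, and the centralizer of $\Gamma$ in $G$ is transitive.
\item[{\rm (2)}] The null Killing vector field $\xi$ has a zero, and $\Gamma$ does not act freely.
\end{itemize}
\end{proposition}

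\begin{proof}
Since $\gg$ contains a minimal element, (N2) and Berger's list \cite{B1957} leave the spaces (\ref{three}), the complex pairs (\ref{four}), and
$$
\begin{gathered}
(\mathfrak{sl}(2n;\R),\mathfrak{sp}(n;\R)),\quad (\mathfrak{su}(n,n),\mathfrak{sp}(n;\R)),\quad
(\mathfrak{sp}(n;\R),\mathfrak{sp}(k;\R)\oplus\mathfrak{sp}(n-k;\R)),\\
(\mathfrak{e}_{6(6)},\mathfrak{f}_{4(4)}),\quad (\mathfrak{e}_{6(2)},\mathfrak{f}_{4(4)}),\quad
(\mathfrak{f}_{4(4)},\mathfrak{so}(4,5)).
\end{gathered}
$$

Suppose that $M$ is not in (\ref{three}). Then the isotropy algebra is complex or split, so it contains one of its own long root vectors. For the pairs (\ref{four}) such a vector is minimal in $\gs$. By (N2) it is $G$--conjugate to $\pm\xi$. So $\xi \in \gh_x$ for some $x$.

Now $y \mapsto \sigma_y$ is a covering of $M$ onto $\Ad(G)/\Ad(G)^{\sigma_x}$. That space retracts onto $K/K^{\sigma_x}$, where $K$ is a $\sigma_x$--stable maximal compact subgroup of $\Ad(G)$. The center of $\gk$ is nonzero only for $\mathfrak{su}(n,n)$ and $\mathfrak{sp}(n;\R)$, and there it lies in $\gh_x$\,. So the covering is finite. If $\Ad(\gamma) = \exp(\ad\xi)$ then $\gamma$ has infinite order and permutes the finite fiber through $x$. That proves (2).

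Suppose that $M$ is in (\ref{three}), so $\gg$ is of hermitian type. In the second and third cases $A$ is unipotent and defined over $\R$, and the nonzero real points of its Lie algebra are minimal. In dimension $\geqq 2$ those points would connect $\xi$ to $-\xi$, contrary to (N2). So $\Ad(\Gamma) \subset \exp(\R\,\ad\xi)$.

In the first case let $a \ne 1$ be the matrix of an element of $\Gamma$. It multiplies the hermitian form by a scalar and fixes a hyperplane pointwise, so it is unitary. Hence $\ker(a-1) = \im(a-1)^\perp$, and likewise $\ker\xi = (\im\xi)^\perp$. The difference $(a-1) - \xi = (a(1+\xi)^{-1}-1)(1+\xi)$ has rank $\leqq 1$. So $a-1$ and $\xi$ have the same image or the same kernel, and therefore both. Thus $a = 1+t\xi$, and $t$ is real because $a$ is unitary. In all three cases Lemma \ref{three-trans} completes the proof of (1).
\end{proof}

\section{Isometries of Constant Displacement: Quadrics}\label{sec6}

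Let $M$ be a quadric, and suppose that $\Ad(\Gamma)$ is not completely reducible. Let $\overline\Gamma$ be the image of $\Gamma$ in $O(V)$. Let $\cA$ be its linear span over the field of $V$, and $\cN$ the radical of the algebra $\cA$. Then $\cN \ne 0$, for otherwise $V$ and $\Lambda^2V$ would be completely reducible. Put
$$
\Lambda = \{n \in \cN \mid 1+n \in \overline\Gamma\}.
$$
As $s_xy = 2\langle x,y\rangle x - y$, condition (\ref{mid}) makes every point of the quadric an eigenvector of $\gamma+\gamma^{-1}$. So $\gamma+\gamma^{-1}$ is a scalar $c_\gamma$\,. Writing $*$ for the adjoint, $b+b^*$ is scalar for every $b \in \cA$.

\begin{lemma}\label{algebra}
If $n \in \cN$ and $b \in \cA$ then $n^* = -n$, $n^2=0$ and $bn = nb^*$. The algebra $\cA/\cN$ is commutative, $\cN$ contains all nilpotent elements of $\cA$, and $\Lambda \ne 0$.
\end{lemma}

\begin{proof}
The scalar $n+n^*$ has trace $0$, so $n$ is skew. Then $n^2 \in \cN$ is both skew and symmetric, so $n^2=0$. Also $bn = -(bn)^* = nb^*$. It follows that $b_1b_2n = nb_2^*b_1^* = b_2b_1n$. So the ideal $J$ generated by commutators satisfies $J\cN = 0$, and it contains no nonzero scalar. As $J^* = J$, its elements are skew, and as before they have square $0$. Thus $J \subset \cN$. Now $\cA/\cN$ is commutative and semisimple, so it has no nonzero nilpotent elements.

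Suppose $\Lambda = 0$. Then $\overline\Gamma$ is commutative. For $0 \ne n \in \cN$ we get $\gamma n = \gamma^{-1}n$, so $\gamma$ has an eigenvalue $\pm 1$ and $c_\gamma = \pm 2$. Then $(\gamma\mp 1)^2 = 0$, and $\gamma^2 - 1 = \pm 2(\gamma \mp 1) \in \Lambda$. So $\overline\Gamma \subset \{\pm 1\}$, contradicting $\cN \ne 0$.
\end{proof}

\begin{proposition}\label{quadric}
With $M$ and $\Gamma$ as above, assume either that
\begin{itemize}
\item[{\rm (a)}] no nonzero null Killing vector field on $M$ has a zero, or that
\item[{\rm (b)}] $\Gamma$ is a covering group and $M$ is not exceptional.
\end{itemize}
Then $M = Q(p,q)$ with $p \equiv 2 \pmod 4$ and $p \leqq q$, $\Ad(\Gamma)$ lies in a unipotent one--parameter group, and the centralizer of $\Gamma$ in $G$ is transitive.
\end{proposition}

\begin{proof}
Since $\cN \ne 0$, $V$ contains an isotropic plane. So it has a skew operator of rank $2$ and square $0$. In case (a), Lemma \ref{square-zero} then forces $M = Q(2,q)$. If $M = Q(2,q)$, every nonzero element of $\cN$ has rank $2$. Otherwise we are in case (b), $\Gamma = \overline\Gamma$ acts freely on the quadric in $V$, and the nonzero elements of $\Lambda$ have no zeroes. Compare Lemma \ref{square-zero} with (\ref{exceptional}). In all cases $M = Q(p,q)$ with $p \equiv 2 \pmod 4$ and $p \leqq q$, and every nonzero element of $\Lambda$ has rank $p$.

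Let $n,n' \in \Lambda$ be nonzero. They anticommute, and the commutator of $1+n$ and $1+n'$ is $1+2nn'$. If $nn' \ne 0$ it has rank $p$, and its image lies in both $\im n$ and $\im n'$. Then those images coincide and $nn' = 0$ after all. So $\im n' \subset \ker n$. As $\ker n/\im n$ is definite or zero, $\im n' = \im n$. Call that subspace $U$. Now $\Lambda$ is an additive subgroup of $\Lambda^2U$. The pfaffian on $\Lambda^2U$ has odd degree $p/2$, so
\begin{equation}\label{pfaff}
\text{every real $2$--plane in } \Lambda^2U \text{ contains a nonzero element of rank} < p.
\end{equation}

Fix $0 \ne n_0 \in \Lambda$. We claim $\Lambda \subset \R n_0$\,. This is clear if $p=2$. Let $p > 2$ and suppose that $n_1 \in \Lambda$ is independent of $n_0$\,. By (\ref{pfaff}) some nonzero $n \in \R n_0 + \R n_1$ vanishes at a point $x \in M$. Infinitely many $n' \in \Z n_0+\Z n_1$ lie within a bounded distance of the line $\R n$. The corresponding points $(1+n')x$ stay in a compact set, contrary to proper discontinuity. That proves the claim.

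Let $\gamma \in \overline\Gamma$. Then $(c_\gamma\gamma - 1)n_0 = \gamma^2n_0 = \gamma n_0\gamma^{-1} \in \Lambda$. If $c_\gamma = 0$ then $\gamma^2=-1$, and $n_0$ and $\gamma n_0 = n_0\gamma^{-1}$ span a plane that contradicts (\ref{pfaff}). So $\gamma n_0 = \lambda n_0$ with $\lambda$ real, and $c_\gamma = \lambda+\lambda^{-1}$.

Suppose $\lambda \ne \pm 1$. Then $V$ is the sum of two isotropic eigenspaces of $\gamma$, so $p=q$, and $p > 2$ because $N \geqq 5$. But the $\lambda^{2k}n_0 \in \Lambda$, $k \in \Z$, accumulate at $0$, which is impossible for a covering group. Thus $\lambda = \pm1$. Now $\lambda\gamma-1$ has square $0$, and $2(\lambda\gamma-1) = \gamma^2-1 \in \Lambda$. We have shown $\overline\Gamma \subset \pm(1+\R n_0)$. Apply Lemma \ref{square-zero} to $n_0$\,.
\end{proof}

Collecting the cases, we obtain a criterion that applies to reducible spaces as well.

\begin{theorem}\label{criterion}
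Let $M$ be semisimple. If no nonzero null Killing vector field on $M$ has a zero, then every group of midpoint isometries of $M$ has transitive centralizer. In the opposite case the Homogeneity Conjecture fails for $M\times\R$.
\end{theorem}

\begin{proof}
The first hypothesis passes to the factors of $M$, so by Lemma \ref{factors} we may assume $M$ irreducible. Then the assertion follows from Theorem \ref{reductive} and Propositions \ref{group-type}, \ref{non-quadric} and \ref{quadric}(a).

Let $\xi$ be a null Killing vector field with a zero, scaled so that $\exp\xi \ne 1$. Its integral curves are geodesics because its length is constant. So $(x,t) \mapsto (\exp(\xi)x,t+1)$ generates a covering group on $M \times \R$ whose elements satisfy (\ref{cd}). Its centralizer in $I^0(M\times\R) = G\times\R$ preserves the product of $\R$ with the fixed point set of $\exp\xi$.
\end{proof}

\section{Lorentz Spaces with Solvable Transvection Group}\label{sec7}

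By Cahen and Wallach \cite{CW1970}, a riemannian or Lorentz symmetric space is a product $M_0\times M'$, where $M'$ is semisimple and $M_0$ either is flat or is
\begin{equation}\label{wave}
\R\times\R^n\times\R \quad\text{ with }\quad ds^2 = 2\,du\,dv + (Sx,x)\,du^2 + |dx|^2.
\end{equation}
Here $S \ne 0$ is a real symmetric matrix. We allow it to have a kernel, which absorbs the euclidean factor. By a {\em solution} we mean a function $\beta:\R\to\R^n$ with $\beta'' = S\beta$. The isometries of (\ref{wave}) are the maps
\begin{equation}\label{wave-isom}
\gamma(u,x,v) = \bigl(\epsilon u+c,\ kx+\beta(u),\ \epsilon\,[v+b-(\beta'(u),kx+\tfrac12\beta(u))]\bigr),
\end{equation}
where $\epsilon = \pm1$, $b,c \in \R$, $k \in O(n)$ commutes with $S$, and $\beta$ is a solution. Indeed these isometries form a transitive group. The curvature tensor determines the null line $\R\partial_v$\,, and it determines the pair $(\partial_v,S)$ up to $(t\partial_v,t^{-2}S)$. So they also realize every linear isometry at the origin that preserves curvature. Write $h_\beta$ for (\ref{wave-isom}) with $\epsilon=1$, $k=1$ and $b=c=0$.

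\begin{proposition}\label{solvable}
Every group $\Gamma$ of midpoint isometries of $M_0$ has transitive centralizer in $I(M_0)$.
\end{proposition}

\begin{proof}
If $M_0$ is flat and $\gamma$ has linear part $k$, then (\ref{mid}) gives $k+k^{-1}=2$. So $k-1$ is skew with isotropic image. Its rank is even and at most $1$. Thus $\Gamma$ consists of translations.

Now consider (\ref{wave}). The symmetry at $(u_0,0,0)$ is $(u,x,v) \mapsto (2u_0-u,-x,-v)$. Conjugating by $h_\eta$\,, the symmetry at $(u_0,y,\ast)$ acts on the first two coordinates by $(u_0+t,x) \mapsto (u_0-t,\,2\cosh(t\sqrt S)y - x)$. The $u$--coordinate of (\ref{mid}) gives $\epsilon = 1$. Its $x$--coordinate, and then its $v$--coordinate at the points $(u,0,0)$, give
\begin{equation}\label{wave-cond}
k+k^{-1} = 2\cosh(c\sqrt S), \qquad k\beta(u) = \beta(u-c), \qquad (\beta,\beta') = 0.
\end{equation}
The data of a product $\gamma_1\gamma_2$ are $c_1+c_2$\,, $k_1k_2$ and $k_1\beta_2(u)+\beta_1(u+c_2)$.

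We construct a skew matrix $R$, commuting with $S$ and every $k$, such that for all $\gamma \in \Gamma$
\begin{itemize}
\item[(i)] $\beta' = -R\beta$, and
\item[(ii)] $\eta(u+c) = k\eta(u)$ for each solution $\eta$ that satisfies $\eta' = R\eta$ at some point.
\end{itemize}
This is done on each eigenspace $E_\mu$ of $S$. As $|\beta|$ is constant, its component in $E_\mu$ is zero for $\mu>0$ and constant for $\mu=0$. For $\mu=-w^2<0$ that component is $\Re(e^{-iwu}z)$ with $z \in E_\mu\otimes\C$. There $z\cdot z=0$, because $|\beta|^2$ has no term of frequency $2w$.
\smallskip

{\em Case $\mu \geqq 0$.} By (\ref{wave-cond}), $k=1$ on $E_\mu$\,, and $c=0$ if $\mu>0$. Take $R=0$.
\smallskip

{\em Case $\mu=-w^2$, with $\sin wc = 0$ for all $\gamma$.} Here $k = \cos wc = \pm1$, and all solutions satisfy (ii). The vector $z$ of a product is $\pm z_1\pm z_2$\,, so $z_1\cdot z_2=0$. Thus the $z$ span an isotropic complex subspace $Z$. Let $R$ be $iw$ on $Z$, $-iw$ on $\overline Z$, and $0$ on $(Z+\overline Z)^\perp$. It is real and skew, and (i) holds.
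\smallskip

{\em Case $\mu=-w^2$, with $\sin wc \ne 0$ for some $\gamma$.} Such $\gamma$ form the complement of a proper subgroup, so they generate $\Gamma$. For each of them $k = \cos wc + J\sin wc$ with $J$ an orthogonal complex structure. The first equation of (\ref{wave-cond}), for a product of two, gives $J_1J_2+J_2J_1=-2$. So the skew matrix $J_1-J_2$ has square $0$, and $J$ does not depend on $\gamma$. Let $R = wJ$. Then $k = e^{cR}$ throughout $\Gamma$, and the solutions are the $e^{uR}y_+ + e^{-uR}y_-$\,. Those of (ii) have $y_-=0$, and (ii) follows. The second equation of (\ref{wave-cond}) shows that $\beta$ has $y_+=0$ for our generators, hence for their products. That is (i).
\smallskip

By (i) the isometries $(u,x,v) \mapsto (u+t,e^{-tR}x,v+t')$ commute with $\Gamma$. Given $u_0$ and $y$, let $\eta$ be the solution with $\eta(u_0)=y$ and $\eta'(u_0)=Ry$. By (ii), $\gamma h_\eta$ and $h_\eta\gamma$ differ only in the $v$--coordinate, and there by the constant $(\beta',k\eta)-(\beta,k\eta')$. Evaluating at $u_0$ and using (i), that constant is $0$. So $h_\eta$ also commutes with $\Gamma$. Together these isometries generate a transitive group.
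\end{proof}

\section{Applications to the Homogeneity Conjecture}\label{sec8}

\begin{theorem}\label{main}
Let $M$ be a connected simply connected pseudo--riemannian symmetric space and $\Gamma$ a covering group.
\begin{itemize}
\item[{\rm (1)}] If $\Ad(\Gamma)$ is completely reducible and every $\gamma \in \Gamma$ has constant displacement, then $\Gamma\backslash M$ is homogeneous. If $\Gamma$ is finite, then $\Gamma\backslash M$ is homogeneous if and only if every $\gamma \in \Gamma$ has constant displacement.
\item[{\rm (2)}] The Homogeneity Conjecture holds for all symmetric spaces of signature $(p,q)$ if and only if $\min(p,q) \leqq 1$.
\item[{\rm (3)}] If $M$ is irreducible, the Homogeneity Conjecture holds for $M$ if and only if $M$ is not one of
$$
SO^0(4m,q)/SO^0(4m-1,q) \ \ (q \geqq 4m \geqq 4), \qquad SO(4m;\C)/SO(4m-1;\C) \ \ (m \geqq 2).
$$
\end{itemize}
\end{theorem}

\begin{proof}
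We use Lemmas \ref{easy} and \ref{cd-mid} throughout. Statement (1) follows from Theorem \ref{reductive} and Lemma \ref{finite-order}.

For (2), let $\min(p,q) \leqq 1$ and write $M = M_0\times M'$ as in Section \ref{sec7}. The corresponding ideals of $\gg$ are its radical and the last term of its derived series. So every isometry of $M$ is a product, and a midpoint isometry is a product of midpoint isometries. Proposition \ref{solvable} takes care of $M_0$\,. If a null Killing vector field $\xi$ on $M'$ vanishes at $x$, the hessian of $\langle\xi,\xi\rangle$ shows that the skew operator $(\nabla\xi)_x$ has isotropic image. Its rank is even and at most $1$, so $\xi=0$. Thus Theorem \ref{criterion} takes care of $M'$. The converse is Proposition \ref{fail-sign}.

For (3), let $M$ be irreducible and not exceptional. By Theorem \ref{reductive} and Proposition \ref{group-type} we may assume that $A$ is not reductive and $M$ is not of group type. If $M$ is a quadric use Proposition \ref{quadric}(b). Otherwise use Proposition \ref{non-quadric}, whose second alternative is excluded because $\Gamma$ acts freely. The converse is Proposition \ref{fail-quadric}.
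\end{proof}

The proof of (3) also locates the groups that are not completely reducible.

\begin{corollary}
Let $M$ be irreducible, not of group type and not exceptional. Let $\Gamma$ be a covering group of isometries of constant displacement such that $\Ad(\Gamma)$ is not completely reducible. Then $\Ad(\Gamma)$ lies in a unipotent one--parameter group, and $M$ is one of the spaces {\rm (\ref{three})} or is $Q(p,q)$ with $p \equiv 2 \pmod 4$ and $p \leqq q$.
\end{corollary}

We close by relating Theorem \ref{main} to three lines of earlier work.
\medskip

{\bf Riemannian Symmetric Spaces.}
The riemannian case is Wolf's theorem \cite{W1962a}, proved by means of Cartan's classification and finite group theory. Freudenthal \cite{F1963} shortened the argument for $\Gamma \subset I^0(M)$, and Ozols \cite{O1974} removed the classification for cyclic $\Gamma$. The use of translated geodesics and their transvections in Section \ref{sec3} goes back to Ozols. The step from one isometry to a group is the inequality (\ref{acute}). In particular we get Wolf's theorem without classification. For a riemannian space has no nonzero null vector field, so Lemma \ref{null} makes $A$ reductive on the semisimple factor, and Theorem \ref{reductive} applies.
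\medskip

{\bf Other Riemannian Homogeneous Spaces.}
The known positive cases are surveyed in \cite{W2023}. The general conjecture is false. Xu and Deng \cite{XD2025} found a counterexample on $Sp(2)$, Nguyen \cite{N2026} found infinite families, and Yan and Zhang \cite{YZ2026} found normal homogeneous counterexamples with $\Gamma$ of order $2$. So Theorem \ref{main}(1) does not extend from symmetric spaces to normal homogeneous spaces, even for definite metrics.
\medskip

{\bf Indefinite Metrics.}
Wolf studied the homogeneous quotients of real quadrics in \cite{W1961}, and those of flat spaces in \cite{W1962b}. Isometries $1+n$ with $n^2=0$ originate there. Those papers assume homogeneity, where we deduce it. Wolf, Podest\`a and Xu \cite{WPX2015} treated elliptic Killing vector fields of constant length on normal homogeneous spaces of reductive groups by passing to the compact dual, and \cite[Section 9]{W2018} does the same for elliptic deck transformations of isotropy--split spaces. Our maximal compact subgroup of $L$ replaces the compact dual, which a general symmetric space lacks. The equalities of orbit dimensions in Lemma \ref{three-trans} reflect the shared orbits of Brylinski and Kostant \cite{BK1994}. Proposition \ref{fail-quadric} uses linear spaces of nonsingular matrices to produce proper actions; for that circle of ideas see Kobayashi and Yoshino \cite{KY2005} and Kannaka and Tojo \cite{KT2026}.

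\end{document}
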